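\documentclass[a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D^{s,2}}
\newcommand{\Cp}{\operatorname{Cap}^s}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fractional eigenvalues in domains with small holes]{On simple eigenvalues of the fractional Laplacian in domains with small holes: a short proof of the capacitary expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the expansion, due to Abatangelo, Felli and Noris, of a simple eigenvalue of the restricted fractional Laplacian when a small compact set is removed from the domain. The removal lowers the quadratic form of the Green operator exactly by a capacity. The minimax principle, applied on unperturbed eigenspaces, then bounds the eigenvalue variation from both sides by the capacity relative to the eigenfunction, with explicit factors tending to one. No perturbed eigenfunction is estimated, and the convergence of the spectrum is not needed beforehand.
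\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the variation of a Dirichlet eigenvalue of the fractional Laplacian caused by a small hole. Abatangelo, Felli and Noris \cite{AFN} showed that, for a simple eigenvalue, this variation is asymptotic to a fractional capacity of the hole relative to the eigenfunction, and they computed its leading term for holes shrinking homothetically to a point. Our purpose is to prove these results, in their full generality, by a more elementary argument.

For the classical Laplacian, the role of capacity in this problem was brought out by Rauch and Taylor \cite{RT} and by Courtois \cite{C}, and the sharp expansion for simple eigenvalues is given in \cite{AFHL}. The proof in \cite{AFN} follows \cite{AFHL} and works with the Caffarelli--Silvestre extension. It establishes first the convergence of the spectrum, then a rough rate, then an estimate for the perturbed eigenfunction, and finally the expansion. Bisterzo and Siclari \cite{BS} put this scheme in abstract form, and a more general framework is developed in \cite{BORS}; in both papers the convergence of the spectrum is a hypothesis, to be checked separately. A second route passes through Colin de Verdi\`ere's lemma on small eigenvalues, see \cite{C,ALM} and the simplified version in \cite[Lemma 7.1]{FLO}. It was recently followed in \cite{FRS} for multiple fractional eigenvalues.

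To state the results we fix some notation. Throughout, $N\geq1$, $0<s<\min\{1,N/2\}$, and $\Omega\subset\R^N$ is a nonempty bounded open set. For an open set $A\subset\R^N$, let $\D(A)$ be the completion of $C_c^\infty(A)$ for the norm $\|\cdot\|_s$ of the scalar product
\[
(u,v)_s=\frac{C(N,s)}2\int_{\R^N}\int_{\R^N}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dx\,dy
=\int_{\R^N}|\xi|^{2s}\,\widehat u\,\overline{\widehat v}\,d\xi .
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$. If $A$ is bounded, $0<\lambda_1^s(A)\leq\lambda_2^s(A)\leq\cdots$ are the eigenvalues, repeated according to multiplicity, of the problem
\[
u\in\D(A),\qquad (u,v)_s=\lambda\int_A uv\,dx\quad\text{for all }v\in\D(A).
\]
We denote by $\{u_k\}_{k\geq1}$ an orthonormal basis of $L^2(\Omega)$ made of eigenfunctions associated to the $\lambda_k^s(\Omega)$.

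\begin{definition}\label{def:cap}
Let $A\subset\R^N$ be open and $K\subset A$ compact. A \emph{cut-off} for $K$ in $A$ is a function $\zeta\in C_c^\infty(A)$ equal to $1$ near $K$. For such a $\zeta$ and for $u\in H^s_{\rm loc}(A)$ we set
\[
\Cp_A(K,u)=\inf\big\{\|w\|_s^2:\ w-\zeta u\in\D(A\setminus K)\big\},\qquad \Cp_A(K)=\Cp_A(K,1).
\]
\end{definition}

These are the capacities of \cite{AFN}. For $K\subset\Omega$ compact and $f\in L^2(\Omega)$, we define the \emph{Green operator} $G_K$ by
\begin{equation}\label{eq:green}
G_Kf\in\D(\Omega\setminus K),\qquad (G_Kf,v)_s=\langle f,v\rangle\quad\text{for all }v\in\D(\Omega\setminus K),
\end{equation}
and we put $G=G_\emptyset$. We measure the size of a hole by
\[
\delta(K)=\|G-G_K\|_{L^2(\Omega)\to L^2(\Omega)}.
\]

\begin{theorem}\label{thm:continuity}
We have $\delta(K)\to0$ as $\Cp_\Omega(K)\to0$.
\end{theorem}

The core of the paper is the following estimate for a fixed hole.

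\begin{theorem}\label{thm:bounds}
Let $\lambda_j^s(\Omega)$ be simple and let $g=\min_{k\neq j}|\lambda_k^s(\Omega)^{-1}-\lambda_j^s(\Omega)^{-1}|$. If $K\subset\Omega$ is compact and $\theta:=\delta(K)/g<1/2$, then
\begin{equation}\label{eq:bounds}
\frac{\Cp_\Omega(K,u_j)}{1+\theta}\leq\lambda_j^s(\Omega\setminus K)-\lambda_j^s(\Omega)\leq\frac{\Cp_\Omega(K,u_j)}{1-2\theta}.
\end{equation}
\end{theorem}

From it we deduce the three theorems below, which are Theorems 1.5, 1.6 and 1.7 of \cite{AFN}.

\begin{definition}
A family $\{K_\eps\}_{\eps>0}$ of compact subsets of $\Omega$ \emph{concentrates} to a compact set $K\subset\Omega$ if each open neighborhood of $K$ contains $K_\eps$ for all sufficiently small $\eps$.
\end{definition}

\begin{theorem}\label{thm:expansion}
Let $\lambda_j^s(\Omega)$ be simple. If $\Cp_\Omega(K_\eps)\to0$, and in particular if $K_\eps$ concentrates to a compact set $K\subset\Omega$ with $\Cp_\Omega(K)=0$, then
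\[
\lambda_j^s(\Omega\setminus K_\eps)-\lambda_j^s(\Omega)=(1+o(1))\Cp_\Omega(K_\eps,u_j)\quad\text{as }\eps\to0^+.
\]
\end{theorem}

Suppose now that $0\in\Omega$. As in \cite{AFN}, the vanishing order $\gamma_s$ and the profile $\hat\psi\not\equiv0$ of $u_j$ at the origin are defined by
\begin{equation}\label{eq:profile}
\tilde u_\eps:=\eps^{-\gamma_s}u_j(\eps\,\cdot)\to\hat\psi\quad\text{in }H^s(B_R)\text{ as }\eps\to0^+,\text{ for every }R>0,
\end{equation}
where $B_R=\{x\in\R^N:|x|<R\}$. Their existence is due to Fall and Felli \cite[Theorem 4.1 and Lemma 4.2]{FF}, who also describe them through an eigenvalue problem on a half-sphere. That result serves here only to give meaning to the statements: the proofs of the next two theorems apply to any pair $(\gamma_s,\hat\psi)$ satisfying \eqref{eq:profile}.

\begin{theorem}\label{thm:scaling}
Let $0\in\Omega$, $j\geq1$, and let $K\subset\R^N$ be compact. Then
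\[
\Cp_\Omega(\eps K,u_j)=\eps^{N+2(\gamma_s-s)}\big(\Cp_{\R^N}(K,\hat\psi)+o(1)\big)\quad\text{as }\eps\to0^+.
\]
\end{theorem}

\begin{theorem}\label{thm:main}
If in addition $\lambda_j^s(\Omega)$ is simple, then
\[
\lambda_j^s(\Omega\setminus\eps K)-\lambda_j^s(\Omega)=\eps^{N+2(\gamma_s-s)}\big(\Cp_{\R^N}(K,\hat\psi)+o(1)\big)\quad\text{as }\eps\to0^+.
\]
\end{theorem}

We also recover \cite[Corollary 1.8]{AFN}.

\begin{corollary}\label{cor:sharp}
If $K$ has positive Lebesgue measure, then $\Cp_{\R^N}(K,\hat\psi)>0$.
\end{corollary}

\begin{remark}
Several ingredients have precedents. The closest work is that of Kozlov \cite{K}, who compares eigenvalue problems on two subspaces of a Hilbert space. For nested subspaces his small parameter equals $\delta(K)$; Theorem \ref{thm:continuity} is a form of his criterion for its convergence \cite[Section 2.1]{K}, and \cite[Theorem 1]{K} is an abstract expansion of the same kind as Theorem \ref{thm:expansion}. He obtains it by estimating the perturbed eigenvectors and reducing to finite dimension. In the theory of Galerkin methods, Lemma \ref{lem:identity} below is the usual orthogonality of the error, and the eigenvalue error is known to be asymptotic to the squared energy distance of the eigenvector from the trial space \cite{BO,KO}. Testing the minimax principle on unperturbed eigenspaces is also a familiar device for matrices, see e.g.\ \cite[Section 3]{EBW}.

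Our contribution is the direct proof of \eqref{eq:bounds} in Section \ref{sec:expansion}. Since $G-G_K$ is nonnegative, its quadratic form is the square of a seminorm, and the triangle and Cauchy--Schwarz inequalities produce a \emph{multiplicative} error at once. We thus dispense with approximate and perturbed eigenfunctions, with the lemma on small eigenvalues, and with a preliminary proof of the convergence of the spectrum. The proofs of Theorems \ref{thm:continuity}--\ref{thm:main} use neither the extension problem nor $L^\infty$ bounds.
\end{remark}

Section \ref{sec:prelim} relates capacities to Green operators. Theorem \ref{thm:continuity} is proved in Section \ref{sec:continuity}, Theorems \ref{thm:bounds} and \ref{thm:expansion} in Section \ref{sec:expansion}, and the results on rescaled holes in Section \ref{sec:scaling}. Appendix \ref{sec:app}, which is not needed for the rest, shows that the same argument covers multiple eigenvalues.

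\section{Preliminaries}\label{sec:prelim}

\subsection{Sobolev spaces and capacities}
We use three standard facts about fractional Sobolev spaces, see \cite[Sections 5--7]{DNPV}. The space $\D(\R^N)$ embeds in $L^{2N/(N-2s)}(\R^N)$. The embedding $\D(\Omega)\subset L^2(\Omega)$ is compact. Finally, if $U$ is open, $\phi\in C_c^\infty(U)$ and $v\in H^s(U)$, then
\begin{equation}\label{eq:mult}
\phi v\in\D(U)\qquad\text{and}\qquad\|\phi v\|_s\leq C_\phi\|v\|_{H^s(U)}.
\end{equation}
In particular, multiplication by $\phi\in C_c^\infty(\Omega)$ is bounded on $\D(\Omega)$.

By \eqref{eq:mult}, Definition \ref{def:cap} does not depend on $\zeta$, and by density
\begin{equation}\label{eq:dist}
\Cp_A(K,u)=\inf\big\{\|\zeta u-\varphi\|_s^2:\ \varphi\in C_c^\infty(A\setminus K)\big\}.
\end{equation}
The functions $\zeta-\varphi$ are precisely the cut-offs for $K$ in $A$, so that
\begin{equation}\label{eq:cutoffs}
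\Cp_A(K)=\inf\big\{\|\zeta\|_s^2:\ \zeta\text{ is a cut-off for }K\text{ in }A\big\}.
\end{equation}
If $u\in\D(\Omega)$, approximation by test functions gives $(1-\zeta)u\in\D(\Omega\setminus K)$. Hence in this case $\Cp_\Omega(K,u)$ is the squared distance of $u$ from the closed subspace $\D(\Omega\setminus K)$.

\subsection{Green operators}
By \eqref{eq:green}, $G_K$ is the adjoint of the embedding $\D(\Omega\setminus K)\subset L^2(\Omega)$, so it is compact from $L^2(\Omega)$ to $\D(\Omega\setminus K)$. As an operator on $L^2(\Omega)$ it is compact, self-adjoint and nonnegative, and its nonzero eigenvalues are the numbers $1/\lambda_k^s(\Omega\setminus K)$. The Courant--Fischer principle therefore gives
\begin{equation}\label{eq:minimax}
\min_{\substack{f\in\operatorname{span}\{u_1,\dots,u_j\}\\ \|f\|=1}}\langle G_Kf,f\rangle
\ \leq\ \frac1{\lambda_j^s(\Omega\setminus K)}\ \leq\
\sup_{\substack{f\perp u_1,\dots,u_{j-1}\\ \|f\|=1}}\langle G_Kf,f\rangle .
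\end{equation}

\begin{lemma}\label{lem:identity}
The function $p_K(f):=\Cp_\Omega(K,Gf)^{1/2}$ is a seminorm on $L^2(\Omega)$, and
\begin{equation}\label{eq:identity}
\langle G_Kf,f\rangle=\langle Gf,f\rangle-p_K(f)^2,\qquad \delta(K)=\sup_{\|f\|=1}p_K(f)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:green}, $G_Kf$ is the orthogonal projection of $Gf$ onto $\D(\Omega\setminus K)$. Hence $p_K(f)=\|Gf-G_Kf\|_s$ is a seminorm, and
\[
p_K(f)^2=\|Gf\|_s^2-\|G_Kf\|_s^2=\langle Gf,f\rangle-\langle G_Kf,f\rangle .
\]
The formula for $\delta(K)$ follows because $G-G_K$ is self-adjoint.
\end{proof}

\section{Continuity of the Green operator}\label{sec:continuity}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Let $\eta>0$. Since $G:L^2(\Omega)\to\D(\Omega)$ is compact, there are $\phi_1,\dots,\phi_n\in C_c^\infty(\Omega)$ such that, whenever $\|f\|=1$, we have $\|Gf-\phi_i\|_s\leq\eta$ for some $i$. If $\zeta$ is a cut-off for $K$ in $\Omega$, then $(1-\zeta)\phi_i\in C_c^\infty(\Omega\setminus K)$, so by \eqref{eq:mult}
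\[
p_K(f)\leq\|Gf-(1-\zeta)\phi_i\|_s\leq\eta+\|\phi_i\zeta\|_s\leq\eta+C_\eta\|\zeta\|_s ,
\]
with $C_\eta$ independent of $f$, $K$ and $\zeta$. By \eqref{eq:cutoffs} and \eqref{eq:identity}, $\delta(K)^{1/2}\leq\eta+C_\eta\Cp_\Omega(K)^{1/2}$. As $\eta$ is arbitrary, the theorem follows.
\end{proof}

\section{Two-sided bounds and expansion of the eigenvalues}\label{sec:expansion}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
Write $u=u_j$, $p=p_K$, $\mu=1/\lambda_j^s(\Omega)$ and $\mu'=1/\lambda_j^s(\Omega\setminus K)$. Given $f\in L^2(\Omega)$ with $\|f\|=1$, let $c=\langle f,u\rangle$ and $\tau=\sqrt{g(1-c^2)}$. The vectors $f-cu$ and $u-cf$ both have norm $\sqrt{1-c^2}$, so by \eqref{eq:identity} the seminorm $p$ is at most $\sqrt\theta\,\tau$ on each. Since $|c|\leq1$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
|p(f)-p(u)|\leq\sqrt\theta\,\tau .
\end{equation}

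\smallskip\noindent{\bf Step 1.} If $f\perp u_1,\dots,u_{j-1}$, then $\langle Gf,f\rangle\leq\mu c^2+(\mu-g)(1-c^2)=\mu-\tau^2$. Moreover $p(u)^2\leq(1+\theta)(p(f)^2+\tau^2)$, by \eqref{eq:triangle} and the Cauchy--Schwarz inequality. Hence
\[
\langle G_Kf,f\rangle\leq\mu-\tau^2-p(f)^2\leq\mu-\frac{p(u)^2}{1+\theta}.
\]

\smallskip\noindent{\bf Step 2.} If $f\in\operatorname{span}\{u_1,\dots,u_j\}$, then $\langle Gf,f\rangle\geq\mu+\tau^2$. In the same way,
\[
p(f)^2\leq\Big(\sqrt{1-\theta}\,\frac{p(u)}{\sqrt{1-\theta}}+\sqrt\theta\,\tau\Big)^2\leq\frac{p(u)^2}{1-\theta}+\tau^2,
\]
and hence
\[
\langle G_Kf,f\rangle\geq\mu+\tau^2-p(f)^2\geq\mu-\frac{p(u)^2}{1-\theta}.
\]

\smallskip\noindent{\bf Step 3.} Inserting these two bounds in \eqref{eq:minimax}, we obtain
\begin{equation}\label{eq:mu}
\frac{p(u)^2}{1+\theta}\leq\mu-\mu'\leq\frac{p(u)^2}{1-\theta}.
\end{equation}
Since $p(u)^2\leq\theta g\leq\theta\mu$, this implies $\frac{1-2\theta}{1-\theta}\mu\leq\mu'\leq\mu$. Moreover $p(u)^2=\mu^2\Cp_\Omega(K,u)$, because $Gu=\mu u$. Dividing \eqref{eq:mu} by $\mu\mu'$ we arrive at \eqref{eq:bounds}.
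\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
If $\Cp_\Omega(K_\eps)\to0$, then $\delta(K_\eps)\to0$ by Theorem \ref{thm:continuity}, and \eqref{eq:bounds} gives the expansion. If $K_\eps$ concentrates to $K$, each cut-off for $K$ is a cut-off for $K_\eps$ when $\eps$ is small. By \eqref{eq:cutoffs}, $\limsup_{\eps\to0^+}\Cp_\Omega(K_\eps)\leq\Cp_\Omega(K)$, so the first case applies when $\Cp_\Omega(K)=0$.
\end{proof}

\section{Asymptotics of capacities for rescaled holes}\label{sec:scaling}

We fix a ball $B_R\supset K$ and a cut-off $\zeta$ for $K$ in $B_R$, and we take $\eps$ so small that $B_R\subset\Omega/\eps$. We shall use the scaling law $\|v(\cdot/\eps)\|_s^2=\eps^{N-2s}\|v\|_s^2$.

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Let $d_\eps(v)$ and $d_0(v)$ be the distances of $v\in\D(\R^N)$ from $C_c^\infty((\Omega/\eps)\setminus K)$ and from $C_c^\infty(\R^N\setminus K)$, respectively. By \eqref{eq:dist} and scaling,
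\[
\Cp_\Omega(\eps K,u_j)=\eps^{N+2(\gamma_s-s)}d_\eps(\zeta\tilde u_\eps)^2,\qquad
\Cp_{\R^N}(K,\hat\psi)=d_0(\zeta\hat\psi)^2 .
\]
By \eqref{eq:mult} and \eqref{eq:profile},
\[
|d_\eps(\zeta\tilde u_\eps)-d_\eps(\zeta\hat\psi)|\leq\|\zeta(\tilde u_\eps-\hat\psi)\|_s\to0 .
\]
Finally $d_\eps(\zeta\hat\psi)\to d_0(\zeta\hat\psi)$, because $d_\eps\geq d_0$ and each $\varphi\in C_c^\infty(\R^N\setminus K)$ is supported in $\Omega/\eps$ for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\zeta(\cdot/\eps)$ is a cut-off for $\eps K$ in $\Omega$ and $N>2s$, we have $\Cp_\Omega(\eps K)\leq\eps^{N-2s}\|\zeta\|_s^2\to0$. The conclusion follows from Theorems \ref{thm:expansion} and \ref{thm:scaling}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
Up to a smoothing term, $(-\Delta)^s-\lambda_j^s(\Omega)$ is an elliptic pseudodifferential operator, so $u_j\in C^\infty(\Omega)$ by elliptic regularity \cite[Section 18.1]{H}. The Taylor series of $u_j$ at $0$ is not zero, since otherwise \eqref{eq:profile} would give $\hat\psi\equiv0$. Let $P$ be its first nonzero homogeneous term and $m$ the degree of $P$. Then $\eps^{-m}u_j(\eps\,\cdot)\to P$ locally uniformly, and \eqref{eq:profile} forces $\gamma_s=m$ and $\hat\psi=P$.

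If $\Cp_{\R^N}(K,P)=0$, then by \eqref{eq:dist} $\zeta P$ is a limit in $L^{2N/(N-2s)}(\R^N)$ of functions vanishing on $K$. Thus $P=0$ a.e.\ in $K$. As $P$ is a nonzero polynomial, $K$ has measure zero.
\end{proof}

\appendix
\section{Multiple eigenvalues and rate of convergence}\label{sec:app}

Let $\lambda=\lambda_j^s(\Omega)=\dots=\lambda_{j+m-1}^s(\Omega)$ have multiplicity $m\geq1$ and eigenspace $E$. Let $g$ be the distance of $1/\lambda$ from the other eigenvalues of $G$. We denote by $c_1(K)\leq\dots\leq c_m(K)$ the eigenvalues of the quadratic form $\Cp_\Omega(K,\cdot)$ on $E$, with respect to the scalar product of $L^2(\Omega)$.

\begin{proposition}\label{prop:multiple}
If $\theta:=\delta(K)/g<1/2$, then for $i=1,\dots,m$
\[
\frac{c_i(K)}{1+\theta}\leq\lambda_{j+i-1}^s(\Omega\setminus K)-\lambda\leq\frac{c_i(K)}{1-2\theta}.
\]
\end{proposition}

\begin{proof}
Choose $u_j,\dots,u_{j+m-1}$ so as to diagonalize the form, in increasing order. Put $n=j+i-1$ and $u=u_n$. For $\|f\|=1$, write the $L^2$-projection of $f$ onto $E$ as $ce$ with $e\in E$ and $\|e\|=1$, taking $e=u$ if $c=0$. Then \eqref{eq:triangle} holds with $e$ in place of $u$. We have $p(e)\geq p(u)$ if $f\perp u_1,\dots,u_{n-1}$, and $p(e)\leq p(u)$ if $f\in\operatorname{span}\{u_1,\dots,u_n\}$. Steps 1--3 of Section \ref{sec:expansion} therefore apply with $n$ in place of $j$.
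\end{proof}

As a consequence we obtain the remaining theorem of \cite{AFN}, namely \cite[Theorem 1.2]{AFN}, with the exponent $1$ instead of $1/2$. Compare \cite{FRS}, where an expansion to first order in $\Cp_\Omega(K)$ is given for holes staying away from $\partial\Omega$.

\begin{corollary}
For every $k\geq1$ there are $C,c_0>0$ such that, if $\Cp_\Omega(K)\leq c_0$, then
\[
0\leq\lambda_k^s(\Omega\setminus K)-\lambda_k^s(\Omega)\leq C\Cp_\Omega(K).
\]
\end{corollary}

\begin{proof}
Let $\lambda=\lambda_k^s(\Omega)$ and $u\in E$, and recall that eigenfunctions are bounded \cite[Theorem 3.1 and Remark 3.2]{BP}. If $\zeta$ is a cut-off for $K$ in $\Omega$, expanding the squares as in the ground state representation of \cite{FLS} gives
\[
\|\zeta u\|_s^2=(u,\zeta^2u)_s+\frac{C(N,s)}2\int_{\R^N}\int_{\R^N}\frac{u(x)u(y)(\zeta(x)-\zeta(y))^2}{|x-y|^{N+2s}}\,dx\,dy
\leq\|u\|_{L^\infty}^2\big(\lambda\|\zeta\|^2+\|\zeta\|_s^2\big).
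\]
By \eqref{eq:dist} and \eqref{eq:cutoffs}, $\Cp_\Omega(K,u)\leq(1+\lambda/\lambda_1^s(\Omega))\|u\|_{L^\infty}^2\Cp_\Omega(K)$. Since $E$ is finite-dimensional, $c_m(K)$ is at most a constant times $\Cp_\Omega(K)$. By Theorem \ref{thm:continuity} we may choose $c_0$ so that $\theta\leq1/4$, and Proposition \ref{prop:multiple} completes the proof.
\end{proof}

\end{document}
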